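\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ht}{\widetilde{H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}

\begin{document}

\title{On H\"older Stability Properties of Nonlocal Calder\'on Problems with a Horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Calder\'on problem is exponentially unstable, and so are its analogues for fractional powers of elliptic operators. We prove that this instability disappears when the nonlocal interaction is cut off at a finite horizon $R$, however small, or more generally when the kernel has a singularity of finite order at distance $R$. We obtain global uniqueness and H\"older stability in all dimensions $n\geq2$ in three settings: for bounded potentials in general domains, for measurements near a single boundary point of a convex domain, and for isotropic and anisotropic conductivities, where no gauge remains. The usual Runge approximation property fails for operators with a finite horizon. Instead we use wave packets which cross the domain in jumps of length $R$, and we remove the waves scattered by a rough potential by means of compression estimates. We also show that the H\"older exponent must tend to zero with $R$, and that no H\"older estimate holds for kernels which are smooth off the diagonal.
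\end{abstract}

\maketitle

\section{Introduction}

This article addresses the question of whether nonlocality can remove the exponential instability of the Calder\'on problem. For the fractional Laplacian it cannot \cite{RS18}, and Baers, Covi and R\"uland \cite{BCR24} proved that this remains so in general geometries, for bounded measurable metrics and for the fractional conductivity equation. We show that the answer is positive for another standard class of nonlocal elliptic operators. We first describe the set-up.

Let $n\geq 2$, $s\in(0,1)$ and $R>0$. We consider operators
\[
Lu(x)=\mathrm{p.v.}\int_{\R^n}(u(x)-u(y))J(x,y)\,dy .
\]
The main example is the fractional Laplacian with horizon $R$,
\begin{equation}\label{eq:model}
J(x,y)=|x-y|^{-n-2s}\,1_{\{|x-y|<R\}},
\end{equation}
a basic model in nonlocal diffusion \cite{DGLZ12}. More generally, we fix $\nu\geq0$ and set $h(z):=(R^2-|z|^2)^\nu 1_{\{|z|<R\}}$. We impose the following conditions.
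\begin{itemize}
\item[(J1)] $J(x,y)=J_0(x,y)+b(x,y)h(x-y)\geq0$, where $J_0$ and $b$ are real and symmetric, $b$ is bounded together with all its derivatives, and
\[
|\partial_x^\alpha\partial_z^{\alpha'}[J_0(x,x+z)]|\leq C_{\alpha,\alpha'}|z|^{-n-2s}(1+|z|^{-|\alpha'|})\quad\text{for all }\alpha,\alpha'\text{ and }z\neq0.
\]
For some $c>0$ we have $J(x,y)\geq c|x-y|^{-n-2s}$ when $|x-y|\leq c$.
\item[(J2)] For some $c>0$ we have $|b(x,y)|\geq c$ when $|x-y|=R$.
\end{itemize}
The kernel \eqref{eq:model} satisfies these with $\nu=0$, as is seen by splitting it with a cut-off near the diagonal. Variable and anisotropic coefficients are allowed, and so are kernels of infinite range. For instance, the kernel
\begin{equation}\label{eq:pert}
J(x,y)=|x-y|^{-n-2s}+\varepsilon h(x-y)
\end{equation}
is admissible for all $\varepsilon>0$ and $\nu\geq0$.

Let $\Omega\subset\R^n$ be a bounded, open Lipschitz set and let $W\subset\Omega_e:=\R^n\setminus\overline\Omega$ be bounded and open. For $f\in\Ht^s(W)$ we solve
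\begin{equation}\label{eq:main}
(L+q)u=0\ \text{ in }\Omega,\qquad u=f\ \text{ in }\Omega_e.
\end{equation}
For a fixed constant $E\geq1$, the potentials are subject to the following condition.
\begin{itemize}
\item[(Aq)] $q$ is real, $\|q\|_{L^\infty(\R^n)}\leq E$, and $L+q:\Ht^s(\Omega)\to H^{-s}(\Omega)$ has an inverse $G_q$ of norm at most $E$.
\end{itemize}
For large $E$ this holds whenever $0\leq q\leq E$. The Dirichlet-to-Neumann map is
\[
\Lambda_q:\Ht^s(W)\to H^{-s}(W),\qquad f\mapsto((L+q)u)|_W ,
\]
and we measure it in the corresponding operator norm. Usually $q=0$ in $\Omega_e$, but for conductivity equations it is convenient not to require this. Two numbers occur throughout:
\[
N:=\Big\lceil\frac{\diam\Omega}{R}\Big\rceil+1,\qquad \tau:=2s+\nu+\frac{n+1}{2}.
\]

\subsection{The main results}

\subsubsection{Bounded potentials in general geometries}
We begin with measurements on the collar $W_R:=\{y\in\Omega_e:\dist(y,\Omega)<R\}$. For \eqref{eq:model} this is the set which interacts with $\Omega$, and it takes the place of the boundary.

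\begin{theorem}\label{thm:main}
Assume (J1), (J2) and $W\supset W_R$. There exist $C>0$ and $\theta\geq c_0N^{-2}$, where $c_0=c_0(n,s,\nu)>0$, such that all $q_1,q_2$ satisfying (Aq) obey
\begin{equation}\label{eq:holder}
\|1_\Omega(q_1-q_2)\|_{H^{-1}(\R^n)}\leq C\|\Lambda_{q_1}-\Lambda_{q_2}\|^{\theta}.
\end{equation}
\end{theorem}

The potentials need not be small or regular, and the domain may be arbitrarily many horizons wide. With a priori information we obtain estimates in strong norms.

\begin{corollary}\label{cor:main}
In the setting of Theorem \ref{thm:main}, assume that $q_1=q_2$ in $\Omega_e$.
\begin{itemize}
\item[(i)] If $\|q_1-q_2\|_{W^{\delta,p}(\R^n)}\leq E$ with $\delta\in(0,1)$ and $p\in[1,\infty)$, then
\[
\|q_1-q_2\|_{L^p(\Omega)}\leq C\|\Lambda_{q_1}-\Lambda_{q_2}\|^{2\theta\min\{\delta,1/p\}}.
\]
\item[(ii)] If $q_1-q_2$ is a linear combination of indicator functions of disjoint cubes of side $d\leq1$, then
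\[
\|q_1-q_2\|_{L^\infty(\Omega)}\leq Cd^{-n/(2\theta)}\|\Lambda_{q_1}-\Lambda_{q_2}\|,
\]
with $C$ independent of $d$.
\end{itemize}
\end{corollary}

For $-\Delta$ and $(-\Delta)^s$ the modulus in (i) is at best logarithmic \cite{M01,RS18,BCR24}, and in the classical conductivity problem the analogue of the constant in (ii) grows exponentially \cite{Ro06}. The example \eqref{eq:pert} shows that an arbitrarily small bounded perturbation of the fractional Laplacian destroys its exponential instability.

We explain the ideas of the proof. The usual approach to fractional Calder\'on problems \cite{GSU20} is not available. Indeed, consider \eqref{eq:model} and a non-zero $\varphi\in C_c^\infty(\Omega)$ whose support has distance greater than $R$ from $\Omega_e$. Then $\varphi=L\varphi=0$ in $\Omega_e$, and $(L+q)\varphi$ is orthogonal to all solutions of \eqref{eq:main}. Thus antilocality and Runge approximation in $L^2(\Omega)$ both fail.

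What replaces them is propagation of singularities. A wave packet of frequency $k\omega$, $|\omega|=1$, located at $x_0$ produces copies of itself at $x_0+jR\omega$ with amplitude $k^{-j\tau}$. High frequencies therefore reach all of $\Omega$ at polynomial cost. The difficulty is that a rough potential scatters the packet into low frequencies. These are hardly damped, and after a few jumps they may be much larger than the signal. We deal with this by a version of the iterated compression estimates of \cite{KRS21,BCR24}: up to an operator of rank $m$, every wave loses a factor $m^{-\tau/n}$ per horizon. We then send in many more than $m$ packets and project their data so that the finite rank part is not excited. On average, this changes the packets very little. In this way compression, which in those works is the source of instability, becomes a tool for proving stability.

\subsubsection{Measurements near one boundary point}
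For convex domains a neighbourhood of size $2R$ of a single boundary point suffices.

\begin{theorem}\label{thm:local}
Assume (J1) and (J2). Let $\Omega$ be convex, let $z_0\in\partial\Omega$ and let $W\supset B_{2R}(z_0)\cap\Omega_e$. Then there exist $C,\theta>0$ such that \eqref{eq:holder} holds for all $q_1,q_2$ satisfying (Aq).
\end{theorem}

\subsubsection{Nonlocal conductivity equations}
We next recover leading order coefficients. For a positive function $\gamma$, let $\Lambda^\gamma$ be the Dirichlet-to-Neumann map for the kernel $\gamma(x)^{1/2}\gamma(y)^{1/2}J(x,y)$ and $q=0$. For \eqref{eq:model} this is the fractional conductivity equation of \cite{C20} with a finite horizon.

\begin{theorem}\label{thm:iso}
Let $J,\Omega,W$ be as in Theorem \ref{thm:main} or as in Theorem \ref{thm:local}. There exist $C,\theta>0$ such that
\[
\|\gamma_1-\gamma_2\|_{L^\infty(\Omega)}\leq C\|\Lambda^{\gamma_1}-\Lambda^{\gamma_2}\|^\theta
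\]
whenever $\|\gamma_i\|_{C^2(\R^n)}\leq E$, $\gamma_i\geq E^{-1}$ and $\gamma_i=1$ in $\Omega_e$.
\end{theorem}

For a field $A$ of symmetric, positive definite matrices, let $\Lambda^A$ be the Dirichlet-to-Neumann map for $q=0$ and
\[
J_A(x,y):=\frac{(e\cdot A(x)e)^{1/2}(e\cdot A(y)e)^{1/2}}{|x-y|^{n+2s}}\,1_{\{|x-y|<R\}},\qquad e:=\frac{x-y}{|x-y|}.
\]
For $A=\gamma I$ this reduces to the previous model.

\begin{theorem}\label{thm:aniso}
Let $W\supset W_R$. There exist $K\in\mathbb N$ and $C,\theta>0$ such that
\[
\|A_1-A_2\|_{L^\infty(\Omega)}\leq C\|\Lambda^{A_1}-\Lambda^{A_2}\|^\theta
\]
whenever the $A_i$ are smooth, $\|A_i\|_{C^K(\R^n)}\leq E$, $A_i\geq E^{-1}I$ and $A_i=I$ in $\Omega_e$.
\end{theorem}

In contrast to the anisotropic problems for second order operators and their fractional powers, there is no diffeomorphism gauge here.

\subsubsection{Instability results}
Finally, the singularity of the kernel is needed, and the exponent has to deteriorate with the depth.

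\begin{theorem}\label{thm:instab}
Assume (J1). Let $j\geq1$ and $l\geq0$ be integers and let $Z\subset\Omega$ be a closed cube with $\dist(Z,W)>(j-1)R$. There exist $c,C,E>0$ such that for each small $d>0$ there is $q\in C_c^\infty(Z)$ for which $\|q\|_{C^l}\leq1$, both $q$ and $-q$ satisfy (Aq), and
\[
\|q\|_{H^{-1}(\R^n)}\geq c\,d^{\,l+1+n/2},\qquad\|\Lambda_q-\Lambda_{-q}\|\leq Cd^{\,j\tau/2}.
\]
In particular, \eqref{eq:holder} can hold on this class only if $\theta\leq(2l+n+2)/(j\tau)$. If $b\equiv0$, it holds for no $\theta>0$.
\end{theorem}

For a fixed domain and small $R$, the best exponent in Theorem \ref{thm:main} thus lies between $cR^2$ and $CR$. We do not close this gap, and we do not track the dependence of the constant in \eqref{eq:holder} on $R$.

\subsection{Relation to the literature}
Logarithmic stability for the classical Calder\'on problem is due to Alessandrini \cite{A88}, and its optimality to Mandache \cite{M01}. For the fractional problem, uniqueness was proved in \cite{GSU20}, logarithmic stability in \cite{RS20} and exponential instability in \cite{RS18}. The general theory in \cite{KRS21} traces such instabilities back to compression properties of the forward map, and \cite{BCR24}, our starting point, develops this for fractional equations. More recent work includes the recovery of metrics \cite{FGKRSU25}, iterated logarithmic estimates for leading order coefficients \cite{BR26}, and logarithmic stability \cite{CRTZ24} and $L^\infty$ uniqueness \cite{UZ26} for the fractional conductivity equation. The uniqueness and stability proofs for these fractional problems rest on unique continuation. The inverse problem closest to ours is that of \cite{CGR22}, where the interaction is restricted to a cone and a directional form of antilocality survives.

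Finite horizons are standard in peridynamics and nonlocal diffusion \cite{Si00,DGLZ12}, and parameter identification by optimal control was studied in \cite{DG16}. We are not aware of an earlier H\"older estimate on a Sobolev class of coefficients for a static elliptic Calder\'on problem with boundary or exterior data, nor of an unconditional uniqueness theorem for \eqref{eq:model} with a small horizon.

Several ingredients have precedents. Progressively weaker singularities away from the load were observed for the peridynamic bar in \cite{SZA03}. Our use of packets resembles geometric optics for hyperbolic inverse problems \cite{RaS88}, our use of averages over a family of solutions is in the spirit of \cite{HT13}, and layer stripping is familiar from resistor networks \cite{CM90}. Proposition \ref{prop:comp} adapts the iteration of \cite{BH03,KRS21,BCR24}. The Liouville reduction is that of \cite{C20}. Theorem \ref{thm:instab} follows the scheme of \cite{M01,BCR24}, with the Borsuk--Ulam theorem, as in the theory of nonlinear widths, in place of counting.

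\subsection{Outline of the article}
Section \ref{sec:prelim} collects notation and basic properties of $L$. Section \ref{sec:beams} contains the compression estimate and the construction of the special solutions. Theorems \ref{thm:main} and \ref{thm:local} are proved in Section \ref{sec:pot}, Theorems \ref{thm:iso} and \ref{thm:aniso} in Section \ref{sec:cond}, and Theorem \ref{thm:instab} in Section \ref{sec:instab}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $D$ is an open ball containing $\overline{\Omega\cup W}$.

\subsection{Singular values}
For an operator $X$ between Hilbert spaces, $\sigma_m(X)$ is its distance from the operators of rank less than $m$. For $\alpha\geq0$ we put $[X]_\alpha:=\sup_{m\geq1}m^{\alpha/n}\sigma_m(X)$. The inequalities $\sigma_{m+m'-1}(XY)\leq\sigma_m(X)\sigma_{m'}(Y)$ and $\sigma_{m+m'-1}(X+Y)\leq\sigma_m(X)+\sigma_{m'}(Y)$ give
\begin{equation}\label{eq:sv}
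[XY]_{\alpha+\alpha'}\leq C[X]_\alpha[Y]_{\alpha'},\qquad[X+Y]_\alpha\leq C([X]_\alpha+[Y]_\alpha).
\end{equation}
The embedding $\iota:H^\alpha(D)\to L^2(D)$ satisfies $[\iota]_\alpha<\infty$, and so does its adjoint; see \cite{ET96}.

\subsection{Sobolev spaces}
For an open set $U$, the space $\Ht^s(U)$ is the closure of $C_c^\infty(U)$ in $H^s(\R^n)$, and $H^{-s}(U)$ is its dual. Functions may be complex valued, and all pairings are bilinear. Fix a real, even $\phi\in C_c^\infty(B_1)$ with $\|\phi\|_{L^2}=1$ and let $\phi_r:=r^{-n/2}\phi(\cdot/r)$. For a bounded function $S$ we define
\[
S_r:=S*\phi_r^2,\qquad\|S\|_*:=\sup\Big\{\Big|\int Suv\,dx\Big|:\ \|u\|_{H^s},\|v\|_{H^s}\leq1\Big\}.
\]

\begin{lemma}\label{lem:moll}
If $|S|\leq2E$, $\supp S\subset D$ and $r\in(0,1]$, then
\[
\|S\|_{H^{-1}}\leq C\big(r+\|S_r\|_{L^1}^{1/2}\big),\qquad\|S\|_{H^{-1}}\leq C\|S\|_*\leq C'\big(r^s+\|S_r\|_{L^1}^{2s/n}\big).
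\]
\end{lemma}

\begin{proof}
The first bound follows from $\|S-S_r\|_{H^{-1}}\leq Cr\|S\|_{L^2}$ and $|S_r|\leq2E$. For the second, take $v$ to be a cut-off equal to one on $D$. For the third, $\|(uv)(\cdot+z)-uv\|_{L^1}\leq C|z|^s\|u\|_{H^s}\|v\|_{H^s}$ gives $\|S-S_r\|_*\leq Cr^s$, and Sobolev's inequality gives $\|S_r\|_*\leq C\|S_r\|_{L^{n/(2s)}}$.
\end{proof}

\subsection{The nonlocal operator}
The operator $L:H^s(\R^n)\to H^{-s}(\R^n)$ is defined by the form
\[
\E(u,v):=\frac12\iint(u(x)-u(y))(v(x)-v(y))J(x,y)\,dx\,dy.
\]
By (J1) and Plancherel's theorem, $\E(u,\bar u)\geq c\int\min\{|\xi|^2,|\xi|^{2s}\}|\hat u|^2d\xi$. Since $|\hat u|\leq C\|u\|_{L^2}$ for $u\in\Ht^s(\Omega)$, the form is coercive on this space. Under (Aq), the solution of \eqref{eq:main} is $P_qf:=f-G_q(Lf|_\Omega)$, and $P_q:\Ht^s(W)\to\Ht^s(D)$ is bounded. The symmetry of $\E$ yields the usual identity
\begin{equation}\label{eq:aless}
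\langle(\Lambda_{q_1}-\Lambda_{q_2})f,g\rangle=\int_{\Omega\cup W}(q_1-q_2)\,P_{q_1}f\,P_{q_2}g\,dx.
\end{equation}

Let $F$ be the operator with kernel $b(x,y)h(x-y)$. By \cite[Chapter IV, Theorem 4.15]{SW71}, $\hat h(\xi)$ is a non-zero multiple of $|\xi|^{-n/2-\nu}\mathcal J_{n/2+\nu}(R|\xi|)$, where $\mathcal J$ is the Bessel function. Writing the latter in terms of Hankel functions, we have
\begin{equation}\label{eq:mu}
\hat h(\xi)=\mu(\xi)+\overline{\mu(\xi)}\quad\text{for }|\xi|\geq1,
\end{equation}
where $\mu(\xi)e^{iR|\xi|}$ is a radial, elliptic symbol of order $-\frac{n+1}2-\nu=2s-\tau$. Expanding $b$ on $D\times D$ in a rapidly convergent Fourier series, we see that $F:L^2(D)\to H^{\tau-2s}(D)$ is bounded. Hence
\begin{equation}\label{eq:F}
[F:L^2(D)\to L^2(D)]_{\tau-2s}<\infty.
\end{equation}

Let $\psi_0\in C_c^\infty(\R^n)$ be even and equal to one on $D-D$. For $u\in C_c^\infty(D)$ we have $Lu=\Op(p)u-Fu$ in $D$, where $\Op(p)$ is the pseudodifferential operator with symbol
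\[
p(x,\xi):=\mathrm{p.v.}\int(1-\psi_0(z)e^{iz\cdot\xi})J_0(x,x+z)\,dz+\int b(x,x+z)h(z)\,dz.
\]
This symbol satisfies
\begin{equation}\label{eq:p}
|\partial_x^{\alpha'}\partial_\xi^\alpha p|\leq C_{\alpha,\alpha'}\langle\xi\rangle^{2s-|\alpha|},\qquad\operatorname{Re}p\geq c|\xi|^{2s}-C.
\end{equation}
To see this, note that $J_0(x,x-z)=J_0(x-z,x)$. Thus the part of $J_0(x,x+z)$ which is odd in $z$ is $O(|z|^{1-n-2s})$, together with its $x$-derivatives. Consider a smooth dyadic piece $|z|\sim\rho\leq1$ of the first integral. If $\rho\langle\xi\rangle\leq1$, it contributes $O(\rho^{2-2s}\langle\xi\rangle^{2-|\alpha|})$. Otherwise it contributes $O(\rho^{-2s})$ for $\alpha=0$ and, after integration by parts, $O(\rho^{|\alpha|-2s}(\rho\langle\xi\rangle)^{-|\alpha|})$ for $\alpha\neq0$. Summation gives the upper bounds. The lower bound holds since $\operatorname{Re}p=\int(1-\cos z\cdot\xi)J(x,x+z)\,dz+O(1)$.

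\subsection{Additional notation}
We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\leq CY$, and $X\sim Y$ if $X\lesssim Y\lesssim X$. These constants may depend on $n,s,\nu,R,\Omega,W,E$ and on finitely many of the constants in (J1) and (J2). The same applies to the threshold in the phrase ``$r$ is small''. The constants $\kappa,\kappa_1$, which appear in exponents, depend only on $n,s,\nu$. We set $\omega_\xi:=\xi/|\xi|$.

\section{Compression estimates and special solutions}\label{sec:beams}

\subsection{The compression estimate}
Each horizon that a solution has to cross improves the decay of singular values by $\tau$.

\begin{proposition}\label{prop:comp}
Assume (J1) and (Aq). Let $j\geq1$, $r\in(0,1]$, and let $Y,Z\subset\Omega$ be measurable.
\begin{itemize}
\item[(i)] If $\dist(Y,Z)\geq(j-1)R+r$, then $[1_ZG_q1_Y]_{2s+j\tau}\leq C_jr^{-\kappa j}$ as an operator on $L^2(\Omega)$. For $j=0$ this bound holds for all $Y,Z$.
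\item[(ii)] If $\dist(W,Z)\geq(j-1)R+r$, then $[1_ZP_q]_{j\tau}\leq C_jr^{-\kappa j}$ as an operator $\Ht^s(W)\to L^2(\Omega)$.
\end{itemize}
\end{proposition}

\begin{proof}
The case $j=0$ follows from the embeddings $\Ht^s(\Omega)\to L^2(\Omega)\to H^{-s}(\Omega)$. Let $j\geq1$. In case (i) let $X:=G_q1_Y$, and in case (ii) let $X:=P_q$ and $Y:=W$. We regard $X$ as a map into $\Ht^s(D)$. Then $[X]_s\lesssim1$ in case (i) and $[X]_0\lesssim1$ in case (ii).

\emph{Step 1: A recursion.} Let $\rho\in(0,1]$. For $d\in\R$ put
\[
\chi_d(x):=\min\{1,\rho^{-1}(\dist(x,Y)-d)_+\}.
\]
Multiplication by $\chi_d$ has norm $O(\rho^{-1})$ on $H^s$. If $d\geq0$, then $\chi_d$ vanishes on $\overline Y$. Hence $\chi_dX$ takes values in $\Ht^s(\Omega)$, and $\chi_dX=G_q(L\chi_d-\chi_dL)X$. The commutator is given by
\[
\E(\chi_du,v)-\E(u,\chi_dv)=\frac12\iint(\chi_d(x)-\chi_d(y))\big(u(y)v(x)-u(x)v(y)\big)J(x,y)\,dx\,dy.
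\]
Let $\psi\in C_c^\infty(B_1)$ be even and equal to one near $0$, and write
\[
J=\psi\big(\tfrac{x-y}\rho\big)J_0+bh+\big(1-\psi\big(\tfrac{x-y}\rho\big)\big)J_0.
\]
This splits the commutator into three operators $\mathcal C_1,\mathcal C_2,\mathcal C_3:\Ht^s(D)\to H^{-s}(\Omega)$.

For $\mathcal C_1$ we write $u(y)v(x)-u(x)v(y)=u(y)(v(x)-v(y))-(u(x)-u(y))v(y)$ and use
\[
\sup_y\int|\chi_d(x)-\chi_d(y)|^2|J_0(x,y)|\,dx\lesssim\rho^{-2s}.
\]
By the Cauchy--Schwarz inequality, $\mathcal C_1$ is the sum of an operator $L^2\to H^{-s}$ and an operator $H^s\to L^2$, both of norm $O(\rho^{-s})$. Next, $\mathcal C_2=\chi_dF-F\chi_d$. Finally, $\mathcal C_3$ is the commutator of $\chi_d$ with an operator $L^2(D)\to H^l(D)$ of norm $O(\rho^{-n-2s-l})$, where $l:=\lceil j\tau\rceil$. By \eqref{eq:sv} and \eqref{eq:F}, uniformly in $d$,
\begin{equation}\label{eq:C}
[\mathcal C_1]_s\lesssim\rho^{-s},\qquad[\mathcal C_2]_\tau\lesssim1,\qquad[\mathcal C_3]_{j\tau}\leq C_j\rho^{-n-2s-l}.
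\end{equation}
If $\chi_d(x)\neq\chi_d(y)$, one of the two points has distance greater than $d$ from $Y$. The first two kernels have range $\rho$ and $R$, respectively. Consequently, for $d\geq0$,
\begin{equation}\label{eq:rec}
\chi_dX=G_q\mathcal C_1\,\chi_{d-2\rho}X+G_q\mathcal C_2\,\chi_{d-R-\rho}X+G_q\mathcal C_3X.
\end{equation}

\emph{Step 2: Iteration.} Set $l':=\lceil j\tau/s\rceil$, $\rho:=r/(j+2l')$ and $d_0:=(j-1)R+r-\rho$, so that $\chi_{d_0}=1$ on $Z$. Starting from $\chi_{d_0}X$, we substitute \eqref{eq:rec} repeatedly. We stop expanding a term once it contains a factor $\mathcal C_3$, or $j$ factors $\mathcal C_2$, or $l'$ factors $\mathcal C_1$. In a term which has not been stopped,
\[
d\geq d_0-(j-1)(R+\rho)-2l'\rho=0,
\]
so each substitution is legitimate. The number of final terms is bounded independently of $r$. By \eqref{eq:sv} and \eqref{eq:C}, each of them has the form $X'X$ with $[X']_{j\tau}\leq C_j\rho^{-sl'-n-2s-l-1}$. Composing with the embedding $\Ht^s(\Omega)\to L^2(\Omega)$ proves both claims.
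\end{proof}

\subsection{The action on wave packets}
We call $a\in C_c^\infty(D)$ an \emph{$r$-bump} if it is supported in a ball of radius $r$ and $|\partial^\alpha a|\leq C_\alpha r^{-n/2-|\alpha|}$, with constants independent of $r$.

\begin{lemma}\label{lem:packet}
Assume (J1) and fix $K>0$. Let $r$ be small, $k\geq r^{-4}$, $k/2\leq|\xi|\leq2k$, and let $a$ be an $r$-bump. Then in $D$
\[
e^{-ix\cdot\xi}L(ae^{ix\cdot\xi})=p(x,\xi)a(x)-\mu(\xi)b(x,x-R\omega_\xi)a(x-R\omega_\xi)+w_0+w_++w_-+w_\infty.
\]
Here $\supp w_0\subset\supp a$, $\supp w_\pm\subset\supp a\pm R\omega_\xi$, and, in the norm of $L^2(D)$,
\[
\|w_0\|\lesssim k^{2s-1/4},\quad\|w_+\|\lesssim k^{2s-\tau-1/4},\quad\|w_-\|\lesssim k^{2s-\tau},\quad\|w_\infty\|\lesssim k^{-K}.
\]
\end{lemma}

\begin{proof}
With the $r$-bumps $a_x:=b(x,\cdot)a$, the left hand side equals
\[
(2\pi)^{-n}\int e^{ix\cdot\eta}\big(p(x,\xi+\eta)\hat a(\eta)-\hat h(\xi+\eta)\widehat{a_x}(\eta)\big)\,d\eta.
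\]
The Fourier transform of an $r$-bump is $O(r^{n/2}\langle r\eta\rangle^{-l})$ for every $l$, and $r\sqrt k\geq k^{1/4}$. So the region $|\eta|\geq\sqrt k$ only contributes to $w_\infty$.

Suppose that $|\partial^\alpha g(\eta)|\leq C_\alpha G k^{-|\alpha|/2}$ for $|\eta|\leq\sqrt k$, where $G\leq k^2$. We replace $g$ by a Taylor polynomial of high order at $0$ and then integrate this polynomial over all of $\R^n$. This gives
\[
(2\pi)^{-n}\int_{|\eta|\leq\sqrt k}e^{iy\cdot\eta}g(\eta)\hat a(\eta)\,d\eta=g(0)a(y)+w(y)+O(k^{-K}).
\]
Here $w$ is a linear combination of derivatives of $a$, and $|w|\lesssim Gk^{-1/4}r^{-n/2}$.

We apply this three times for each fixed $x$. First take $g(\eta)=p(x,\xi+\eta)$, $G=k^{2s}$ and $y=x$. Next, in view of \eqref{eq:mu}, take $a_x$ in place of $a$, together with $g(\eta)=\mu(\xi+\eta)e^{iR\omega_\xi\cdot\eta}$, $G=k^{2s-\tau}$ and $y=x-R\omega_\xi$. This $g$ is admissible because the derivatives of order $|\alpha|\geq1$ of $|\xi+\eta|-\omega_\xi\cdot\eta$ are $O(k^{-|\alpha|/2})$. Finally, take $a_x$, the complex conjugate of the last $g$, and $y=x+R\omega_\xi$. This yields $w_-$.
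\end{proof}

\subsection{Solutions along chains}
Let $|\omega|=1$ and $x_j:=x_0+jR\omega$ for $j\in\Z$. We call these points an \emph{$r$-chain of length $\ell\geq0$} if
\[
B_{3r}(x_0)\subset W\qquad\text{and}\qquad B_{3r}(x_j)\subset\Omega\quad\text{for }1\leq j\leq\ell.
\]
Then $\ell\leq N$. The chain is \emph{closed} if in addition $\ell\geq1$ and $B_{3r}(x_{\ell+1})\subset W$. We set $Z_0:=\R^n$ and, for $i\geq1$,
\[
Z_i:=\{x\in\Omega:\ |x-x_0|\geq(i-1)R+3r,\ \ \dist(x,\Omega\cap B_{2r}(x_{-1}))\geq(i-1)R+r\}.
\]
The second condition is void if $B_{2r}(x_{-1})$ does not meet $\Omega$. For small $r$ we have
\begin{equation}\label{eq:half}
Z_i\supset\{x\in\Omega:\ (x-x_0)\cdot\omega\geq(i-\tfrac12)R\}.
\end{equation}
With a constant $\kappa_1\geq\max\{4,1/s\}$ to be fixed below, we put
\[
k:=r^{-\kappa_1N},\qquad\epsilon:=k^{-\tau},\qquad\Xi:=r^{-1}\Z^n\cap B_{r^2k}(k\omega).
\]
Then $\#\Xi\sim(r^3k)^n$, and $|\omega_\xi-\omega|\leq2r^2$ for $\xi\in\Xi$. The quadratic mean over $\Xi$ is denoted by $\M(c_\xi):=((\#\Xi)^{-1}\sum_\xi|c_\xi|^2)^{1/2}$. Finally, let
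\begin{equation}\label{eq:lambda}
\lambda_i(\xi):=\prod_{j=1}^i\frac{\mu(\xi)\,b(x_j,x_{j-1})}{\epsilon\,p(x_j,\xi)},\qquad\lambda_0:=1.
\end{equation}
By (J2), \eqref{eq:mu} and \eqref{eq:p}, we have $|\lambda_i(\xi)|\sim1$ for $i\leq N$ and $\xi\in\Xi$.

\begin{proposition}\label{prop:beam}
Assume (J1), (J2) and (Aq), and let $\kappa_1$ be sufficiently large. For small $r$ and every $r$-chain of length $\ell$ there are $f_\xi\in C_c^\infty(B_r(x_0))$, $\xi\in\Xi$, with $\M(\|f_\xi\|_{H^s})\lesssim k^s$, such that $u_\xi:=P_qf_\xi$ satisfies
\begin{equation}\label{eq:beam}
\M\Big(\big\|\epsilon^{-i}u_\xi-\lambda_i(\xi)\phi_r(x-x_i)e^{\mathrm{i}x\cdot\xi}\big\|_{L^2(Z_i)}\Big)\lesssim r\qquad\text{for }0\leq i\leq\ell.
\end{equation}
If the chain is closed, then also
\begin{equation}\label{eq:beam2}
\M\big(\|\epsilon^{-\ell-1}u_\xi\|_{L^2(Z_{\ell+1})}\big)\lesssim r.
\end{equation}
Given two pairs $(J,q)$ with the same $s,R,\nu$, the same $f_\xi$ can be used for both.
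\end{proposition}

\begin{proof}
\emph{Step 1: Approximate solutions.} Let $a_{0,\xi}:=\phi_r(\cdot-x_0)$ and, for $1\leq j\leq\ell$,
\begin{equation}\label{eq:transport}
a_{j,\xi}(x):=\frac{\mu(\xi)\,b(x,x-R\omega_\xi)}{\epsilon\,p(x,\xi)}\,a_{j-1,\xi}(x-R\omega_\xi).
\end{equation}
The quotient and its $x$-derivatives are bounded. Hence the $a_{j,\xi}$ are $r$-bumps supported in $B_{2r}(x_j)$, and
\begin{equation}\label{eq:freeze}
\|a_{j,\xi}-\lambda_j(\xi)\phi_r(\cdot-x_j)\|_{L^2}\lesssim r.
\end{equation}
Let $(\delta_\xi)$ be the standard basis of $\ell^2(\Xi)$ and define $U_j:\ell^2(\Xi)\to L^2(\R^n)$ by $U_j\delta_\xi:=a_{j,\xi}e^{ix\cdot\xi}$. Integration by parts bounds the Gram matrix of these vectors by $C\langle r(\xi-\xi')\rangle^{-n-1}$. Schur's test then gives $\|U_j\|\lesssim1$.

For an operator $X$ on $\ell^2(\Xi)$ we write $|X|_2:=\M(\|X\delta_\xi\|)$. This is a multiple of the Hilbert--Schmidt norm, so $|X'XX''|_2\leq\|X'\|\,|X|_2\,\|X''\|$.

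Set $U:=\sum_{j=0}^\ell\epsilon^jU_j$ and $\mathcal R:=1_\Omega(L+q)U$. Then
\begin{equation}\label{eq:exact}
P_qU_0=U-G_q\mathcal R.
\end{equation}
We compute $\mathcal R$ by Lemma \ref{lem:packet}. The terms located near $x_0$ lie outside $\Omega$, and the leading terms near $x_1,\dots,x_\ell$ cancel by \eqref{eq:transport}. Therefore
\[
\mathcal R=\mathcal R_{-1}+\mathcal R_1+\dots+\mathcal R_{\ell+1}+\mathcal R_\infty,
\]
where $\mathcal R_j$ takes values in $L^2(Y_j)$, $Y_j:=\Omega\cap B_{2r}(x_j)$. With $c_1:=\min\{\frac14,2s\}$ and $j^*:=\min\{j_+,\ell\}$ we have
\begin{equation}\label{eq:res}
|\mathcal R_j|_2\lesssim k^{2s-c_1}\epsilon^{j^*},\qquad|\mathcal R_\infty|_2\lesssim\epsilon^{N+2}.
\end{equation}
Here $\epsilon^jqU_j$ has been included in $\mathcal R_j$, which uses only the boundedness of $q$. If the chain is closed, then $\mathcal R_{\ell+1}=0$.

\emph{Step 2: Removal of the scattered waves.} Let $0\leq i\leq\ell$, or $0\leq i\leq\ell+1$ for a closed chain. If $\mathcal R_j\neq0$ and $i>j^*$, the definition of $Z_i$ gives $\dist(Y_j,Z_i)\geq(i-j^*-1)R+r$. Put $m:=\lceil(r^4k)^n\rceil$. By Proposition \ref{prop:comp} there are operators $K_{ij}$ of rank less than $m$ with
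\begin{equation}\label{eq:rank}
\|1_{Z_i}G_q1_{Y_j}-K_{ij}\|\lesssim r^{-\kappa(N+1)}(r^4k)^{-2s-(i-j^*)_+\tau}.
\end{equation}
Let $\Pi$ be the orthogonal projection of $\ell^2(\Xi)$ onto the intersection of the kernels of all $K_{ij}\mathcal R_j$. If two pairs $(J,q)$ are given, we intersect over both. The rank of $1-\Pi$ is $O(m)$, so
\begin{equation}\label{eq:Pi}
|1-\Pi|_2\lesssim(m/\#\Xi)^{1/2}\lesssim r^{n/2}\leq r.
\end{equation}
Since $K_{ij}\mathcal R_j\Pi=0$, the bounds \eqref{eq:res} and \eqref{eq:rank} imply
\[
|1_{Z_i}G_q\mathcal R\Pi|_2\lesssim r^{-(\kappa+4\tau)(N+1)-8s}k^{-c_1}\epsilon^i+\epsilon^{N+2}.
\]
We fix $\kappa_1=\kappa_1(n,s,\nu)$ so large that the right hand side is $O(r\epsilon^i)$.

\emph{Step 3: Conclusion.} Let $f_\xi:=U_0\Pi\delta_\xi$. Regarding $U_0$ as a map into $H^s$, we obtain $\M(\|f_\xi\|_{H^s})\leq\M(\|U_0\delta_\xi\|_{H^s})\lesssim k^s$. For $j<i$ we have $1_{Z_i}U_j=0$, and the terms of $U$ with $j>i$ have norm $O(\epsilon^{i+1})$. Thus \eqref{eq:exact} and Step 2 give \eqref{eq:beam2}. For $i\leq\ell$ they give
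\[
|1_{Z_i}(\epsilon^{-i}P_qU_0\Pi-U_i)|_2\lesssim r+\|U_i\|\,|1-\Pi|_2.
\]
Now \eqref{eq:beam} follows from \eqref{eq:Pi} and \eqref{eq:freeze}.
\end{proof}

From now on we set $\beta:=\kappa_1N(2s+(N+1)\tau)$, so that $k^{2s}\epsilon^{-N-1}=r^{-\beta}$.

\section{H\"older stability for potentials}\label{sec:pot}

In this section $t:=\|\Lambda_{q_1}-\Lambda_{q_2}\|$. Since the potentials are bounded, it suffices to prove H\"older estimates for small $t$. If $t=0$, we let $r\to0$ in the arguments below.

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:main}}
Let $T:=1_\Omega(q_1-q_2)$. We prove that for all small $r$
\begin{equation}\label{eq:key}
\|T_r\|_{L^1(\R^n)}\lesssim\eta:=r\|T\|_{L^\infty}+r^{-\beta}t.
\end{equation}

\emph{Step 1: Sums along closed chains.} Consider a closed $r$-chain of length $\ell$, and let $u_\xi$ be the solutions from Proposition \ref{prop:beam} for $q_1$. The reversed chain starts at $x_{\ell+1}$ and has direction $-\omega$ and frequency set $-\Xi$. Let $v_{-\xi}$ be the corresponding solutions for $q_2$, and let $\lambda'_i$, $Z_i'$ be the associated coefficients and sets. The exterior data of $u_\xi$ and $v_{-\xi}$ have disjoint supports. By \eqref{eq:aless} and the Cauchy--Schwarz inequality, the average over $\Xi$ of $\epsilon^{-\ell-1}|\int Tu_\xi v_{-\xi}\,dx|$ is $O(r^{-\beta}t)$.

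For $0\leq i\leq\ell+1$ let $\Sigma_i$ consist of the points of $\Omega$ for which $x_i$ is the nearest among $x_0,\dots,x_{\ell+1}$. By \eqref{eq:half}, $\Sigma_i\subset Z_i\cap Z'_{\ell+1-i}$. On each $\Sigma_i$ we insert \eqref{eq:beam} or \eqref{eq:beam2} for both factors. It follows that the average over $\Xi$ of
\[
\Big|\epsilon^{-\ell-1}\int Tu_\xi v_{-\xi}\,dx-\sum_{i=1}^\ell\lambda_i(\xi)\lambda'_{\ell+1-i}(-\xi)\,T_r(x_i)\Big|
\]
is $O(r\|T\|_{L^\infty})$. Hence the sum over $i$ is $O(\eta)$ for some $\xi$. All its coefficients have modulus comparable to one, so
\begin{equation}\label{eq:chain}
|T_r(x_i)|\lesssim\eta+\sum_{1\leq j\leq\ell,\ j\neq i}|T_r(x_j)|\qquad\text{for }1\leq i\leq\ell.
\end{equation}

\emph{Step 2: Inversion.} Let $(\varrho,\vartheta)$ be polar coordinates in the first two variables, let $\omega(x)$ be the unit vector in the direction of $\partial_\vartheta$, and put $\Phi_j(x):=x+jR\omega(x)$. This map acts by
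\[
(\varrho,\vartheta)\mapsto\big(\sqrt{\varrho^2+j^2R^2},\ \vartheta+\arctan(jR/\varrho)\big).
\]
It is therefore injective and measure preserving on $\{\varrho>0\}$. In particular, the points $x\in\Omega$ with $\dist(\Phi_j(x),\partial\Omega)\leq3r$ for some $|j|\leq N$ form a set of measure $O(r)$.

For any other $x\in\Omega$, take the maximal run of consecutive points $\Phi_j(x)\in\Omega$ which contains $x$. Since $W\supset W_R$, this run and its two neighbours form a closed $r$-chain. Thus \eqref{eq:chain} gives
\[
|T_r(x)|\lesssim\eta+\sum_{0<|j|\leq N}|(1_\Omega T_r)(\Phi_j(x))|.
\]
Let $I(\sigma)$ be the integral of $|T_r|$ over $\Omega\cap\{\varrho^2\geq\sigma\}$. Integration yields $I(\sigma)\lesssim\eta+I(\sigma+R^2)$. As $I$ vanishes for large $\sigma$, finitely many steps give $I(0)\lesssim\eta$. Outside $\Omega$, the function $T_r$ is supported in a set of measure $O(r)$. This proves \eqref{eq:key}.

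\emph{Step 3: Conclusion.} Let $\theta:=1/(2\beta+2)$, which is at least $c_0N^{-2}$. With $r=t^{2\theta}$ we obtain $\|T_r\|_{L^1}\lesssim r$, and Theorem \ref{thm:main} follows from Lemma \ref{lem:moll}. In Corollary \ref{cor:main}(i) we use $\|T-T_r\|_{L^p}\leq Cr^\delta$ and $\|T_r\|_{L^p}\leq Cr^{1/p}$. In (ii) we have $\|T_r\|_{L^1}\geq(d/2)^n\|T\|_{L^\infty}$ for $r\leq d/4$. We choose $r=cd^n$ in \eqref{eq:key}, with $c$ small, and absorb the first term on the right. \qed

\subsection{Proof of Theorem \ref{thm:local}}
Now both solutions have to start from the same place, and we proceed layer by layer. We may assume $W=B_{2R}(z_0)\cap\Omega_e$. For $z\in\partial\Omega$ let $e_z$ be the outer unit normal of a supporting hyperplane at $z$. The nearest point projection $\pi$ onto $\overline\Omega$ is $1$-Lipschitz and satisfies
\begin{equation}\label{eq:proj}
|x-y|^2\geq|x-\pi(y)|^2+|y-\pi(y)|^2\qquad\text{for }x\in\Omega,\ y\in\R^n.
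\end{equation}
Let $H:=\{y:|y-z_0|\leq R,\ (y-z_0)\cdot e_{z_0}\geq0\}$ and $\Gamma:=\pi(H)$. Then $\Gamma$ is a compact, connected subset of $\partial\Omega\cap\overline{B_R(z_0)}$ which contains $z_0$. With $d(x):=\dist(x,\Gamma)$, the layers are
\[
\Omega_0:=W,\qquad\Omega_\ell:=\{x\in\Omega:(\ell-1)R<d(x)\leq\ell R\}\quad\text{for }1\leq\ell\leq N.
\]
For small $\varsigma>0$ let $\mathcal N_\varsigma$ be the set of points $x$ with $\dist(x,\partial\Omega\cup\partial W)\leq\varsigma$ or $|d(x)-jR|\leq\varsigma$ for some $0\leq j\leq N$. Then $|\mathcal N_\varsigma|\lesssim\varsigma$, because $\lambda^{-n}|\{d\leq\lambda\}|$ is non-increasing in $\lambda$. (For a finite set $\Gamma$ this follows by scaling in each Voronoi cell, and the general case follows by approximation.)

\begin{lemma}\label{lem:geo}
Let $\varsigma$ be small and $r:=\varsigma^9$. Every $x\in\Omega_\ell\setminus\mathcal N_\varsigma$ is the point $x_\ell$ of an $r$-chain of length $\ell$ for which $Z_\ell\supset\bigcup_{i\geq\ell}\Omega_i$.
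\end{lemma}

\begin{proof}
For $\ell=0$ any direction will do. Let $\ell\geq1$. We construct $x_0$ with $|x-x_0|=\ell R$ and put $\omega:=(x-x_0)/(\ell R)$. Since $B_\varsigma(x)\subset\Omega$, for $z\in\partial\Omega$ and $0<\alpha\leq1$ we have
\begin{equation}\label{eq:cone}
(z-x)\cdot e_z\geq\varsigma,\qquad B_{\alpha\varsigma}(z+\alpha(x-z))\subset\Omega.
\end{equation}

Suppose first that $|x-z_0|\leq\ell R-\varsigma^3$. We take $x_0$ on the ray from $x$ through $z_0$. Since $|x-z_0|\geq d(x)\geq(\ell-1)R+\varsigma$, we have $\varsigma^3\leq|x_0-z_0|\leq R-\varsigma$. By \eqref{eq:cone}, $x_0\in H$, $\dist(x_0,\Omega)\geq c\varsigma^4$, and $B_{c\varsigma^2}(x_j)\subset\Omega$ for $1\leq j\leq\ell$.

Otherwise, as $\Gamma$ is connected and $d(x)\leq\ell R-\varsigma$, there is $z\in\Gamma$ with $|x-z|=\ell R-\varsigma^3$. We take $x_0=z+\lambda e_z$ with $\lambda>0$. The triangle inequality gives $\lambda\geq\varsigma^3$, and $|x-x_0|^2\geq|x-z|^2+2\lambda\varsigma$ gives $\lambda\leq\ell R\varsigma^2$. For $1\leq j\leq\ell$ the point $x_j$ lies within $\lambda$ of $z+\frac j\ell(x-z)$. Hence $B_{c\varsigma}(x_j)\subset\Omega$ by \eqref{eq:cone}.

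In both cases we obtain an $r$-chain with $\pi(x_0)\in\Gamma$ and $\dist(x_0,\Omega)\geq c\varsigma^4$. If $x'\in\Omega$ and $d(x')>(\ell-1)R$, then \eqref{eq:proj} gives $|x'-x_0|\geq(\ell-1)R+c\varsigma^8$. Finally, $\dist(\cdot,\Omega)$ is convex and vanishes at $x_1$, so $B_{2r}(x_{-1})$ does not meet $\Omega$. Thus $x'\in Z_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $T^\ell:=1_{\Omega_\ell}(q_1-q_2)$ and $t_\ell:=t+\sum_{i<\ell}\|T^i\|_*$. Fix $x\in\Omega_\ell\setminus\mathcal N_\varsigma$ and the chain from Lemma \ref{lem:geo}. Let $u_\xi$ and $v_\xi$ be the solutions along this chain for $q_1$ and $q_2$. As the coefficients are real, $\overline{v_\xi}$ is a solution as well. By \eqref{eq:aless},
\[
\Big|\sum_{i\geq\ell}\int T^iu_\xi\overline{v_\xi}\,dy\Big|\lesssim t_\ell\,\|f_\xi\|_{H^s}\|g_\xi\|_{H^s},
\]
where $f_\xi$ and $g_\xi$ are the exterior data. The integrand is supported in $Z_\ell$, and $B_r(x)\subset\Omega_\ell$. We multiply by $\epsilon^{-2\ell}$, insert \eqref{eq:beam} and average over $\xi$. The main term is $|\lambda_\ell(\xi)|^2(T^\ell)_r(x)$, so
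\[
|(T^\ell)_r(x)|\lesssim r+r^{-2\beta}t_\ell.
\]
Since $(T^\ell)_r$ vanishes outside $\Omega_\ell\cup\mathcal N_\varsigma$, we infer $\|(T^\ell)_r\|_{L^1}\lesssim\varsigma+\varsigma^{-18\beta}t_\ell$. For small $t_\ell$ we choose $\varsigma=t_\ell^{1/(18\beta+1)}$. Lemma \ref{lem:moll} then gives $t_{\ell+1}\lesssim t_\ell^{\,c}$ for some $c>0$. After $N+1$ steps we arrive at $t_{N+1}\lesssim t^\theta$, and Lemma \ref{lem:moll} yields \eqref{eq:holder}.
\end{proof}

\section{H\"older stability for nonlocal conductivity equations}\label{sec:cond}

\subsection{Proof of Theorem \ref{thm:iso}}
Let $m_i:=\gamma_i^{1/2}$ and $q_i:=-Lm_i/m_i$. These potentials are uniformly bounded, by Taylor's formula and the bound on the odd part of $J_0$ from Section \ref{sec:prelim}. Let $\E_i$ be the form with kernel $m_i(x)m_i(y)J(x,y)$. Expanding the integrands shows that
\[
\E_i(u,v)=\E(m_iu,m_iv)-\E(m_i,m_iuv)=\E(m_iu,m_iv)+\int q_i\,(m_iu)(m_iv)\,dx.
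\]
The forms $\E_i$ are uniformly coercive on $\Ht^s(\Omega)$. Hence the $q_i$ satisfy (Aq) with a uniform constant. Since $m_i=1$ on $W$, we also have $\Lambda^{\gamma_i}=\Lambda_{q_i}$.

Let $t:=\|\Lambda^{\gamma_1}-\Lambda^{\gamma_2}\|$. Interpolating \eqref{eq:holder} with the $L^2$ bound gives $\|1_\Omega(q_1-q_2)\|_{H^{-s}}\lesssim t^{s\theta}$. The function $m_1-m_2$ belongs to $\Ht^s(\Omega)$ and solves
\[
(L+q_1)(m_1-m_2)=(q_2-q_1)m_2\quad\text{in }\Omega.
\]
Thus $\|m_1-m_2\|_{L^2}\lesssim t^{s\theta}$. Interpolation with the Lipschitz bound for $m_1-m_2$ finishes the proof. \qed

\subsection{Proof of Theorem \ref{thm:aniso}}
We write $A=\gamma A^\circ$ with $\gamma:=\frac1n\tr A$. We first recover $A^\circ$ from the amplitudes of transmitted packets, and then obtain $\gamma$ from Theorem \ref{thm:iso}. The kernels $J_A$ and $J_{A^\circ}$ satisfy (J1) and (J2) with $\nu=0$. Our arguments involve only finitely many derivatives of the kernel, so all constants are uniform if $K$ is large. Let $t:=\|\Lambda^{A_1}-\Lambda^{A_2}\|$.

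\emph{Step 1: The symbol.} For small $z$ we have $J_A(x,x+z)=(\omega_z\cdot A(x)\omega_z)|z|^{-n-2s}+O(|z|^{1-n-2s})$. Using $|1-e^{iz\cdot\xi}|\leq2|z|^s|\xi|^s$ for the error and polar coordinates for the main term, we find for $|\xi|\geq1$
\[
p(x,\xi)=c_s|\xi|^{2s}\int_{S^{n-1}}|\omega_\xi\cdot e|^{2s}\,e\cdot A(x)e\,de+O(|\xi|^s).
\]
Since $\int_{S^{n-1}}|e_1|^{2s}e_1^2\,de=(1+2s)\int_{S^{n-1}}|e_1|^{2s}e_2^2\,de$, this becomes
\begin{equation}\label{eq:pA}
p(x,\xi)=c_{n,s}|\xi|^{2s}\big(\tr A(x)+2s\,\omega_\xi\cdot A(x)\omega_\xi\big)+O(|\xi|^s),\qquad c_{n,s}>0.
\end{equation}

\emph{Step 2: The transmitted amplitude.} Take a closed $r$-chain, and let $f_\xi$ be data from Proposition \ref{prop:beam} which serve for both $A_1$ and $A_2$. Let $A$ be either of the two fields and put $g_\xi:=\phi_r(x-x_{\ell+1})e^{-ix\cdot\xi}$. Then $\langle\Lambda^Af_\xi,g_\xi\rangle=\int u_\xi\,Lg_\xi\,dx$, and $u_\xi$ vanishes outside $\Omega\cup B_r(x_0)$. On this set, Lemma \ref{lem:packet} shows that
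\[
Lg_\xi=-\mu(\xi)\,b(x_\ell,x_{\ell+1})\,\phi_r(x-x_\ell)e^{-ix\cdot\xi}
\]
up to three errors in $L^2$. The first is $O(r|\mu(\xi)|)$ and is supported in $B_{2r}(x_\ell)$. The second is $O(|\mu(\xi)|)$ and is supported in $\Omega\cap B_{2r}(x_{\ell+2})$. The third is $O(\epsilon^{N+2})$. The first two supports lie in $Z_\ell$ by \eqref{eq:half}, and the second does not meet $B_r(x_\ell)$. So \eqref{eq:beam} gives
\begin{equation}\label{eq:trans}
\M\Big(\epsilon^{-\ell}\mu(\xi)^{-1}\langle\Lambda^Af_\xi,g_\xi\rangle+\lambda_\ell(\xi)\,b(x_\ell,x_{\ell+1})\Big)\lesssim r.
\end{equation}
We have $b(x_j,x_{j-1})=R^{-n-2s}(\omega\cdot A(x_j)\omega)^{1/2}(\omega\cdot A(x_{j-1})\omega)^{1/2}$ and $A(x_0)=A(x_{\ell+1})=I$. By \eqref{eq:lambda} and \eqref{eq:pA},
\[
\lambda_\ell(\xi)\,b(x_\ell,x_{\ell+1})=c(\xi)\prod_{j=1}^\ell\frac{\omega\cdot A^\circ(x_j)\omega}{n+2s\,\omega\cdot A^\circ(x_j)\omega}+O(r),
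\]
where $|c(\xi)|\sim1$ and $c(\xi)$ does not depend on $A$. Subtracting the two instances of \eqref{eq:trans}, we see that the products for $A_1$ and $A_2$ differ by $O(r+r^{-\beta}t)$. The same is true of their logarithms.

\emph{Step 3: Recovery of $A^\circ$.} Let $S:=A_1^\circ-A_2^\circ$. The function $\lambda\mapsto\log(\lambda/(n+2s\lambda))$ is bi-Lipschitz on compact subsets of $(0,\infty)$. Hence Step 2 implies
\begin{equation}\label{eq:S}
|\omega\cdot S(x)\omega|\lesssim r^{1/n}+r^{-\beta}t+\sum_{0<|j|\leq N}|S(x+jR\omega)|,
\end{equation}
provided that no point $x+jR\omega$ with $|j|\leq N$ lies within $3r$ of $\partial\Omega$. For fixed $\omega$ the excluded $x$ form a set of measure $O(r)$, so each of them lies within $O(r^{1/n})$ of an admissible point. As $S$ is Lipschitz, \eqref{eq:S} holds for all $x$ and $\omega$.

If $|\omega\cdot x|\leq R/4$, then $|x+jR\omega|^2\geq|x|^2+R^2/2$ for $j\neq0$. For $x\in\Omega$ these directions contain a spherical cap of fixed size, and the values of a quadratic form on such a cap control its norm. Thus $I(\sigma):=\sup\{|S(x)|:|x|^2\geq\sigma\}$ satisfies
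\[
I(\sigma)\lesssim r^{1/n}+r^{-\beta}t+I(\sigma+R^2/2).
\]
Iterating and optimizing in $r$, we obtain $\|S\|_{L^\infty}\lesssim t^{1/(n\beta+1)}$.

\emph{Step 4: Recovery of $\gamma$.} Let $A_3:=\gamma_2A_1^\circ$. Then $|J_{A_3}-J_{A_2}|\lesssim\|S\|_{L^\infty}|x-y|^{-n-2s}$. The analogue of \eqref{eq:aless} for two symmetric forms gives $\|\Lambda^{A_3}-\Lambda^{A_2}\|\lesssim\|S\|_{L^\infty}$. Hence $\|\Lambda^{A_1}-\Lambda^{A_3}\|\lesssim t^{1/(n\beta+1)}$ for $t\leq1$. The kernels $J_{A_1}$ and $J_{A_3}$ arise from the common kernel $J_{A_1^\circ}$ through the conductivities $\gamma_1$ and $\gamma_2$. Theorem \ref{thm:iso} therefore bounds $\|\gamma_1-\gamma_2\|_{L^\infty}$ by a power of $t$. Together with Step 3 this completes the proof. \qed

\section{Instability}\label{sec:instab}

\begin{proof}[Proof of Theorem \ref{thm:instab}]
Here we work with real valued functions. Let $X:=1_ZP_0$. By Proposition \ref{prop:comp}(ii), $\sigma_m(X)\leq Cm^{-j\tau/n}$. Suppose that $\supp q\subset Z$ and that $\|q\|_{L^\infty}$ is small. Then (Aq) holds with a fixed $E$, and $P_q=P_0-G_qqP_0$. By \eqref{eq:aless},
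\begin{equation}\label{eq:compare}
|\langle(\Lambda_q-\Lambda_0)f,g\rangle|\leq C\|Xf\|_{L^2}\|Xg\|_{L^2}.
\end{equation}

Let $V$ be spanned by at least $cd^{-n}$ translates of $\phi(\cdot/d)$ with disjoint supports in $Z$. Choose $m\sim d^{-n/2}$ with $m^2<\dim V$, and let $\varphi_1,\dots,\varphi_m\in\Ht^s(W)$ be the first $m$ singular vectors of $X$. For a small $c>0$ consider the sphere $\{q\in V:\|q\|_{L^\infty}=cd^{\,l}\}$. Its elements satisfy $\|q\|_{C^l}\leq1$. Testing against the translate with the largest coefficient shows that $\|q\|_{H^{-1}}\geq c'd^{\,l+1+n/2}$.

The map $q\mapsto(\langle\Lambda_q\varphi_i,\varphi_{i'}\rangle)_{i,i'\leq m}$ from this sphere to $\R^{m^2}$ is continuous. By the Borsuk--Ulam theorem it takes the same value at some $q$ and at $-q$. On the orthogonal complement of $\varphi_1,\dots,\varphi_m$ the operator $X$ has norm $\sigma_{m+1}(X)$. Hence \eqref{eq:compare} gives
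\[
\|\Lambda_q-\Lambda_{-q}\|\leq C\sigma_{m+1}(X)\leq Cd^{\,j\tau/2}.
\]
Letting $d\to0$ yields the bound on $\theta$. If $b\equiv0$, then (J1) holds for every $R>0$, so that $j$ may be taken arbitrarily large.
\end{proof}

\end{document}
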